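\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MU}{\mathcal{M}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\Dich}{\mathrm{Dich}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\inv}{^{-1}}
\newcommand{\dfn}[1]{\textbf{#1}}
\newcommand{\smat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\title[The free Herglotz correspondence]{The exact Herglotz correspondence\\ in free probability}
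\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A free Herglotz function on the ball over a $C^*$-algebra does not determine the distribution that represents it. We show that Herglotz's theorem holds in full, with uniqueness, once the ball is enlarged to include strict contractions for indefinite inner products. For every $C^*$-algebra generated by a subalgebra and a unitary, unital completely positive maps correspond bijectively to free functions on the resolvent set satisfying an indefinite Herglotz inequality. We identify the functions arising from conditional expectations, from traces, and from unbounded self-adjoint operators in tracial von Neumann algebras. The larger domain is needed: on the ball, the natural criterion for traces fails over every nontrivial tracial von Neumann algebra, and no algorithmic criterion exists.
\end{abstract}

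\maketitle
\tableofcontents

\section{Introduction}

Herglotz's theorem converts probability on the unit circle $\T$ into function theory on the unit disk $\D$.

\begin{theorem}[Herglotz \cite{Her}]\label{classical}
The formula
\begin{equation}\label{classicalrep}
h(x)=\int_\T\frac{1+\zeta x}{1-\zeta x}\,d\mu(\zeta)
\end{equation}
is a bijection from the probability measures on $\T$ onto the holomorphic functions on $\D$ with $h(0)=1$ and $\RE h\ge0$.
\end{theorem}

In operator-valued free probability, the measure becomes a conditional expectation onto an algebra $B$, and $x$ becomes a matrix over $B$. For bounded self-adjoint variables, Williams \cite{W1} characterized the resulting Cauchy transforms. His theorem is a basic tool for limit theorems; see, for example, \cite{AW}.

For unitaries and for unbounded operators, only part of the classical picture has been recovered. Following Agler \cite{Ag} and Popescu \cite{Po}, and using the model theory of Ball, Marx and Vinnikov \cite{BMV}, Pascoe, Passer and Tully-Doyle \cite{PPT} represented free Herglotz functions by a unitary and a completely positive map into the operators on a Hilbert space. They showed that the function does not determine the map, even among conditional expectations. They also raised the problem of identifying the functions which come from free probability, and gave a criterion when the unitary has a gap in its spectrum. On the half plane, Nevanlinna's asymptotic condition does not single out Cauchy transforms \cite{PT}. In the tracial setting, Williams \cite{W2} described the transforms of unbounded operators as limits of the transforms of bounded ones.

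We prove an exact correspondence. The integral \eqref{classicalrep} makes sense on both sides of $\T$, and classically nothing is lost by discarding the outside. Over a larger algebra, matrices which straddle the circle carry new information. They are contractions for indefinite inner products, and we require the Herglotz inequality for all such inner products at once.

The domains involved go back to Voiculescu \cite{V1,V2}, who introduced full resolvent sets, mixed unit balls and mixed half planes. He showed that the transform of a given linear functional on these sets detects whether the functional is positive or tracial. Williams \cite{W2} used the resolvent set to recover the von Neumann algebra of an affiliated operator. Those results start from a functional or an operator. Our problem is the converse one, which is the substance of Theorem \ref{classical}: to start from a function and produce the distribution.

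\subsection{The noncommutative context}
All $C^*$-algebras, inclusions and representations are unital. We write $\MU(B)$ for the disjoint union of the algebras $M_n(B)$, and $\Ball(B)$ for its strict contractions. An element $u$ of an algebra acts on matrices as $u\otimes I_n$, and linear maps are applied to matrices entrywise. The notation $X\succ0$ means that $X$ is positive and invertible. A \dfn{free function} preserves matrix sizes and satisfies $Sf(X)=f(Y)S$ whenever $SX=YS$ for a rectangular scalar matrix $S$. All our free functions are defined on sets which are open at each matrix level, and are taken to be holomorphic there.

Let $u$ be a unitary in a $C^*$-algebra containing $B$. Its \dfn{resolvent set} is
\[
\Res(u)=\{X\in\MU(B): I-uX\text{ is invertible}\}.
\]
Call $X\in M_n(B)$ \dfn{dichotomous} if there are Hermitian matrices $J,J'\in M_n(\C)$ with
\[
J-X^*JX\succ0,\qquad J'-XJ'X^*\succ0 .
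\]
The set of dichotomous matrices is denoted $\Dich(B)$. Taking $J=J'=I$ gives $\Ball(B)$, and $\Dich(\C)$ consists of the matrices with no eigenvalue on $\T$.

Let $A_B$ be the full free product $B*C(\T)$, that is, the universal $C^*$-algebra generated by $B$ and a unitary $w$. We show in Proposition \ref{dich} that $\Res(w)=\Dich(B)$.

Let $C$ be any $C^*$-algebra. An \dfn{indefinite Herglotz function} is a free function $h:\Res(u)\to\MU(C)$ such that $h(0)=I$ and, for every $X\in\Res(u)$ and every Hermitian scalar matrix $J$ of the same size,
\begin{equation}\label{stein}
J-X^*JX\ge0\quad\Longrightarrow\quad\RE\,(Jh(X))\ge0 .
\end{equation}
With $J=I$, this says that the restriction of $h$ to $\Ball(B)$ is a regular free Herglotz function in the sense of \cite{PPT}.

A \dfn{tracial von Neumann algebra} $(B,\tau)$ has a specified faithful normal tracial state. We put $\tau_n=\tau\otimes\Tr$ on $M_n(B)$. A free function $k$ with values in $\MU(B)$ is \dfn{closed} if the one-form $\tau_n(k(X)\,dX)$ is closed for each $n$. Explicitly, $\tau_n(Dk(X)[H]\,H')$ must be symmetric in $H,H'\in M_n(B)$.

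\subsection{Main results}
Our main theorem is the following.

\begin{theorem}\label{main}
Let $A$ be a $C^*$-algebra generated by a subalgebra $B$ and a unitary $u$, and let $C$ be a $C^*$-algebra. The formula
\begin{equation}\label{rep}
h_R(X)=R\left[(I+uX)(I-uX)\inv\right]
\end{equation}
is a bijection from the unital completely positive maps $R:A\to C$ onto the indefinite Herglotz functions $\Res(u)\to\MU(C)$. It is a homeomorphism for pointwise weak convergence and for pointwise norm convergence.

In particular, every indefinite Herglotz function on $\Dich(B)$ is represented by exactly one unital completely positive map on $A_B$.
\end{theorem}

Theorem \ref{main} is proved in Section \ref{construction}. It contains existence, uniqueness, a continuity theorem, and a description of the support: a map on $A_B$ factors through $A$ exactly when its function extends to an indefinite Herglotz function on $\Res(u)$. There is no hypothesis on $B$, on $C$, or on the spectrum of $u$. Up to tensoring with matrices, every finitely generated $C^*$-algebra is covered, by taking $B=M_d(\C)$ and $u=\mathrm{diag}(u_1,\dots,u_d)$.

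The next theorem identifies the functions which arise from free probability.

\begin{theorem}\label{prob}
In Theorem \ref{main}, let $C=B$.
\begin{enumerate}
\item $R$ is a conditional expectation if and only if $h_R(X)=I+2k(X)X$ for a free function $k:\Res(u)\to\MU(B)$. The function $k$ is then unique.
\item In that case, if $\tau$ is a tracial state on $B$, then $\tau\circ R$ is a trace if and only if $k$ is closed.
\end{enumerate}
\end{theorem}

There is a corresponding Nevanlinna theorem, with no moment assumptions. Let $\Ell(B)$ be the set of $Z\in\MU(B)$ with $\IM(JZ)\succ0$ for some Hermitian scalar $J$.

\begin{theorem}\label{nevanlinna}
Let $(B,\tau)$ be a tracial von Neumann algebra and let $G:\Ell(B)\to\MU(B)$ be a free function. The following are equivalent.
\begin{enumerate}
\item There is a tracial von Neumann algebra $(M,\tau)\supset(B,\tau)$, with trace preserving expectation $E$ onto $B$, and a self-adjoint operator $x$ affiliated with $M$, such that $G(Z)=E[(Z-x)\inv]$.
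\item $G$ is closed, $iy\,\tau(G(iy))\to1$ as $y\to+\infty$, and
\begin{equation}\label{schwarz}
\IM(JG(Z))+G(Z)^*\IM(JZ)\,G(Z)\le0
\end{equation}
whenever $J$ is a Hermitian scalar matrix with $\IM(JZ)\succ0$.
\end{enumerate}
Moreover, $G$ determines $x$ and the algebra $W^*(B,x)$ up to a trace preserving isomorphism fixing $B$.
\end{theorem}

Theorems \ref{prob} and \ref{nevanlinna} are proved in Section \ref{probability}. Call a function on $\Ball(B)$ \dfn{tracial} if it has the form \eqref{rep}, where $u$ lies in a tracial von Neumann algebra containing $(B,\tau)$ and $R$ is the trace preserving expectation. By Corollary \ref{extension}, the tracial functions are those which extend to $\Dich(B)$ subject to the conditions above. One might hope to check these conditions on the ball alone. That is not possible.

\begin{theorem}\label{nogo}
Let $(B,\tau)$ be a tracial von Neumann algebra with $B\neq\C$, and let $0<\varepsilon\le1$. There is a polynomial free function $h(X)=I+2k(X)X$ on $\Ball(B)$ such that $\|h(X)-I\|\le\varepsilon$, $k$ is closed, and $h$ is represented by a conditional expectation onto $B$, but $h$ is not tracial.
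\end{theorem}

\begin{theorem}\label{undecidable}
No algorithm decides, given $n$ and a polynomial free function on $\Ball(M_n(\C))$ with coefficients in $\mathbb Q(i)$, whether the function is tracial.
\end{theorem}

Theorems \ref{nogo} and \ref{undecidable} are proved in Section \ref{ball}. Theorem \ref{undecidable} is deduced from Lin's theorem $\mathrm{MIP}^{\mathrm{co}}=\mathrm{coRE}$ \cite{Lin}, which is used nowhere else.

\section{The resolvent set and the dichotomous matrices}

\subsection{The difference-differential calculus}
The set $\Res(u)$ is open, and it contains every block upper triangular matrix whose diagonal blocks lie in $\Res(u)$. We use the following standard facts from \cite[Chapter 2]{KVV}. For a free function $h$ on $\Res(u)$,
\[
h\begin{bmatrix}X&c\\0&Y\end{bmatrix}=\begin{bmatrix}h(X)&\Delta h(X,Y)(c)\\0&h(Y)\end{bmatrix},
\]
where $\Delta h(X,Y)$ is linear in $c$. It acts block by block when $X$ and $Y$ are direct sums. For a scalar matrix $P$,
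\begin{equation}\label{difference}
h(X)P-Ph(Y)=\Delta h(X,Y)(XP-PY).
\end{equation}

\begin{lemma}\label{invertible}
Two free functions on $\Res(u)$ which agree at all invertible $X$ are equal.
\end{lemma}
\begin{proof}
For $t\ne0$ the matrix $\smat{X&tI\\tI&0}$ is invertible. As $t\to0$ it tends to $X\oplus0$, which lies in the open set $\Res(u)$.
\end{proof}

\subsection{The universal resolvent set}
The next proposition shows that $\Dich(B)$ is the largest set on which \eqref{rep} makes sense for all unitaries. It is a separation argument of a familiar kind; compare the description of everywhere invertible pencils in \cite{KPV}.

\begin{proposition}\label{dich}
$\Dich(B)=\Res(w)$. Consequently $\Dich(B)\subset\Res(u)$ for every $u$.
\end{proposition}
\begin{proof}
Let $X$ be dichotomous and put $T=wX$. Scalar matrices commute with $w$, so $J-T^*JT\ge\delta$ and $J'-TJ'T^*\ge\delta$ for some $\delta>0$. In a faithful representation, a unit vector $\xi$ satisfies
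\[
\delta\le\langle J\xi,\xi\rangle-\langle JT\xi,T\xi\rangle\le\|J\|(1+\|T\|)\|\xi-T\xi\|.
\]
Thus $I-T$ is bounded below. So is $I-T^*$, and hence $I-T$ is invertible.

Conversely, suppose there is no $J$. The real subspace $\{J-X^*JX:J=J^*\}$ then misses the open cone of positive invertible elements, so some state on $M_n(B)$ vanishes on it. The GNS construction gives a representation $\pi$ of $B$ and a unit vector $\xi=(\xi_i)_{i=1}^n$ such that $\eta=\pi(X)\xi$ satisfies $\langle\xi_i,\xi_j\rangle=\langle\eta_i,\eta_j\rangle$ for all $i,j$. There is a unitary $U$ with $U\eta_i=\xi_i$, and then $(I-U\pi(X))\xi=0$. By universality, $X\notin\Res(w)$. If there is no $J'$, the same argument shows that some $I-U\pi(X)^*$ is not invertible. Then neither is $I-U^*\pi(X)$.
\end{proof}

For $X\in\Res(u)$ we write
\[
r_u(X)=(I-uX)\inv u=(u^*-X)\inv .
\]
For a scalar $\lambda$, the element $r_u(\lambda)$ is a series in $u$ when $|\lambda|<1$ and a series in $u^*$ when $|\lambda|>1$. This is how $\Dich(B)$ sees the moments that the ball misses. The following lemma is a version of Voiculescu's observation on coefficients of resolvents \cite{V1}.

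\begin{lemma}\label{density}
The elements $\alpha\,r_w(X)\beta$, where $X\in\Dich(B)$, $\alpha$ is a scalar row and $\beta$ is a scalar column, contain a dense self-adjoint subspace of $A_B$. In particular the entries of the matrices $r_w(X)$ span a dense subspace of $A_B$, and so do the entries of the matrices $(I-wX)\inv$.
\end{lemma}
\begin{proof}
Direct sums show that these elements form a linear space. If $X$ has scalars $\lambda_1,\dots,\lambda_j\notin\T$ on the diagonal, $b_1,\dots,b_{j-1}\in B$ just above it, and zeros elsewhere, then the corner entry of $r_w(X)$ is
\[
r_w(\lambda_1)b_1r_w(\lambda_2)\cdots b_{j-1}r_w(\lambda_j).
\]
For $0<|\lambda|<1$, the Poisson kernel
\[
P_\lambda=(1-|\lambda|^2)\,|w^*-\lambda|^{-2}=\lambda\, r_w(\lambda)-\bar\lambda\inv r_w(\bar\lambda\inv)
\]
is self-adjoint, and these kernels span a dense subspace of $C^*(w)$. The span of the words $P_{\lambda_1}b_1P_{\lambda_2}\cdots b_{j-1}P_{\lambda_j}$ is therefore dense and self-adjoint. For the last assertion, multiply by $w^*$.
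\end{proof}

\section{The construction of the Herglotz representation}\label{construction}

Throughout this section $h:\Res(u)\to\MU(C)$ is an indefinite Herglotz function, and $C\subset B(\HH)$. Let $\Res^\times(u)$ be the set of invertible $X\in\Res(u)$, and put $X^\#=(X^*)\inv$. The identity
\[
I-uX^\#=-u(I-Xu)^*X^\#
\]
shows that $\Res^\times(u)$ is stable under this reflection, since $I-Xu=u^*(I-uX)u$.

\subsection{A model from the indefinite inequality}
On the ball, a model for $h$ comes from a separation argument and is not unique. Here it can be read off from $h$.

\begin{lemma}\label{model}
There are a representation $\pi$ of $B$ on a Hilbert space $\KK$ and operators $v(X):\HH^n\to\KK^n$, for $X\in\Res^\times(u)$ of size $n$, such that
\begin{equation}\label{modeleq}
h(X)^*P+Ph(Y)=2\,v(X)^*\bigl(P-\pi(X)^*P\,\pi(Y)\bigr)v(Y)
\end{equation}
for all $X,Y\in\Res^\times(u)$ and all scalar matrices $P$ of the appropriate size.
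\end{lemma}
\begin{proof}
For $X,Y\in\Res^\times(u)$ and a rectangular matrix $p$ over $B$, define
\[
\Gamma_{X,Y}(p)=-\tfrac12\,\Delta h(X^\#,Y)(X^\#p).
\]
Let $p$ be square, and consider
\[
W=\begin{bmatrix}X^\#&-X^\#p\\0&X\end{bmatrix}\in\Res(u),\qquad J=\begin{bmatrix}0&I\\I&0\end{bmatrix}.
\]
Direct multiplication gives
\[
J-W^*JW=\begin{bmatrix}0&0\\0&p+p^*\end{bmatrix},\qquad
Jh(W)=\begin{bmatrix}0&h(X)\\h(X^\#)&2\Gamma_{X,X}(p)\end{bmatrix}.
\]
If $\RE p\ge0$, then \eqref{stein} gives $\RE(Jh(W))\ge0$. The upper left block vanishes, so
\[
h(X^\#)=-h(X)^*,\qquad\RE\Gamma_{X,X}(p)\ge0 .
\]
Taking $p=\pm iq$ with $q=q^*$ shows that $\Gamma_{X,X}(q)$ is self-adjoint. Hence $\Gamma_{X,X}$ is a positive map. Applying \eqref{difference} to the pair $(X^\#,Y)$, we obtain
\begin{equation}\label{gammaeq}
h(X)^*P+Ph(Y)=2\,\Gamma_{X,Y}(P-X^*PY).
\end{equation}

We now make the usual Kolmogorov--Stinespring construction. Take one copy of the algebraic tensor product $B\otimes\HH$ for each $X\in\Res^\times(u)$ and each matrix position $(i,j)$ of $X$. On their algebraic direct sum define
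\[
\bigl\langle(b'\otimes\eta)_{Y,k,l},\,(b\otimes\xi)_{X,i,j}\bigr\rangle=\bigl\langle\Gamma_{X,Y}(b^*b'e_{ik})_{jl}\,\eta,\ \xi\bigr\rangle .
\]
Given finitely many vectors $(b_s\otimes\xi_s)_{X_s,i_s,j_s}$, the block matrix $p=[\,b_s^*b_t\,e_{i_si_t}]_{s,t}$ is positive. Applying $\Gamma_{X,X}$ to $p$, with $X=\bigoplus_sX_s$, shows that the form is positive semidefinite. Replacing $b_s^*b_t$ by $b_s^*(\|b\|^2-b^*b)b_t$ shows that left multiplication by $b$ has norm at most $\|b\|$.

Let $\KK$ be the Hausdorff completion, let $\pi$ be left multiplication, and put $v(X)_{ij}\xi=(1\otimes\xi)_{X,i,j}$. Then $\Gamma_{X,Y}(p)=v(X)^*\pi(p)v(Y)$, and \eqref{gammaeq} becomes \eqref{modeleq}.
\end{proof}

\subsection{The lurking isometry}
The next step follows Agler \cite{Ag} and \cite{PPT}.

\begin{lemma}\label{lurking}
After enlarging $(\KK,\pi)$, there are an isometry $V:\HH\to\KK$ and a unitary $U$ on $\KK$ such that, for all $X\in\Res^\times(u)$,
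\begin{equation}\label{realization}
(I-U\pi(X))\,v(X)=V,\qquad h(X)=2V^*v(X)-I .
\end{equation}
\end{lemma}
\begin{proof}
For scalars $\lambda,\mu\in\D\setminus\{0\}$, equation \eqref{modeleq} gives
\[
v(\lambda)^*v(\mu)=\frac{h(\lambda)^*+h(\mu)}{2(1-\bar\lambda\mu)},
\]
which tends to $I$ in norm as $\lambda,\mu\to0$. Therefore $v(\lambda)$ converges in norm to an isometry $V$. In \eqref{modeleq}, take $X=\lambda$, let $P$ be an arbitrary scalar row, and let $\lambda\to0$. This gives $I+h(Y)=2V^*v(Y)$. Substituting back into \eqref{modeleq},
\[
\bigl(\pi(X)v(X)\bigr)^*P\,\bigl(\pi(Y)v(Y)\bigr)=\bigl(v(X)-V\bigr)^*P\,\bigl(v(Y)-V\bigr).
\]
Letting $P$ run through the matrix units, we see that
\[
\bigl(\pi(X)v(X)\bigr)_{ij}\xi\longmapsto\bigl(v(X)-V\bigr)_{ij}\xi
\]
extends to an isometry between two closed subspaces of $\KK$. Replace $(\KK,\pi)$ by a countably infinite multiple, with the original space as the first summand. The two subspaces then have complements of equal dimension, so the isometry extends to a unitary $U$.
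\end{proof}

Extend $\pi$ to a representation of $A_B$ by $\pi(w)=U$, and define $R_0(a)=V^*\pi(a)V$. By \eqref{realization}, Proposition \ref{dich} and Lemma \ref{invertible},
\begin{equation}\label{universalrep}
h(X)=2R_0\bigl[(I-wX)\inv\bigr]-I\qquad(X\in\Dich(B)).
\end{equation}
Since $h$ has entries in $C$, Lemma \ref{density} shows that $R_0$ maps into $C$.

\subsection{The support of the representation}
Write $a\mapsto\dot a$ for the quotient map $A_B\to A$ which fixes $B$ and sends $w$ to $u$. Let $\mathcal I$ be its kernel. We combine linearization with the holomorphy of $h$ on the larger set $\Res(u)$.

\begin{lemma}\label{support}
$R_0$ vanishes on $\mathcal I$.
\end{lemma}
\begin{proof}
Let $a=\alpha\,r_w(X)\beta$ be a self-adjoint element as in Lemma \ref{density}, and put $X_z=X+z\beta\alpha$. We have
\[
u^*-X_z=(u^*-X)\bigl(I-z\,r_u(X)\beta\alpha\bigr),
\]
which is invertible whenever $1-z\dot a$ is. Hence
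\[
Y_z=\begin{bmatrix}1/2&\alpha&0\\0&X_z&\beta\\0&0&2\end{bmatrix}\in\Res(u)\qquad\text{when }|z|\,\|\dot a\|<1 .
\]
For small $z$, the matrix $Y_z$ is dichotomous and $\alpha\,r_w(X_z)\beta=\sum_{j\ge0}z^ja^{j+1}$. Put $c=r_w(1/2)$, so that $(1-2w)\inv=-c^*/2$. The upper right entry of $(I-wY_z)\inv$ is $c\,\alpha\,r_w(X_z)\beta\,(1-2w)\inv$. By \eqref{universalrep}, the upper right entry of $h(Y_z)$ is therefore
\[
-\sum_{j\ge0}z^j\,R_0(c\,a^{j+1}c^*).
\]
This entry is holomorphic on the disk $|z|\,\|\dot a\|<1$, so the series converges there.

Fix $\xi\in\HH$ and consider the positive functional $\omega(y)=\langle R_0(cyc^*)\xi,\xi\rangle$ on $A_B$. We have shown that $\limsup_j\omega(a^{2j})^{1/2j}\le\|\dot a\|$. Thus the spectral measure of $a$ with respect to $\omega$ is carried by $[-\|\dot a\|,\|\dot a\|]$, and
\[
|\omega(a)|\le\omega(1)\,\|\dot a\| .
\]
By Lemma \ref{density}, this inequality holds for every self-adjoint $a\in A_B$. So $\omega$ vanishes on $\mathcal I$. Since $\xi$ is arbitrary and $c\,\mathcal Ic^*=\mathcal I$, the lemma follows.
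\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R:A\to C$ be unital and completely positive. The function $h_R$ is free and $h_R(0)=I$. Since $J$ commutes with $u$,
\begin{multline}\label{kernelidentity}
\RE\bigl(J(I+uX)(I-uX)\inv\bigr)\\=\bigl((I-uX)\inv\bigr)^*(J-X^*JX)(I-uX)\inv .
\end{multline}
Applying $R$ gives \eqref{stein}. The entries of $h_R$ are the values of $R$ on a fixed set with dense span, by Lemma \ref{density}, and $R$ is contractive. This proves injectivity and both topological assertions.

Now let $h$ be an indefinite Herglotz function. By Lemma \ref{support}, $R_0$ induces a unital completely positive map $R:A\to C$. Let $Q$ be the projection onto the reducing subspace $\KK_0=\overline{\pi(A_B)V\HH}$. If $y\in\mathcal I$ and $a\in A_B$, then
\[
\|\pi(ya)V\xi\|^2=\langle R_0(a^*y^*ya)\xi,\xi\rangle=0 .
\]
So the restriction of $\pi$ to $\KK_0$ factors through $A$. For $X\in\Res^\times(u)$, the operator $I-U\pi(X)$ is therefore invertible on $\KK_0^n$, and \eqref{realization} identifies $Qv(X)$ as its inverse applied to $V$. Hence
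\[
h(X)=2V^*Qv(X)-I=2R\bigl[(I-uX)\inv\bigr]-I=h_R(X).
\]
By Lemma \ref{invertible}, $h=h_R$ on all of $\Res(u)$.
\end{proof}

\section{Herglotz functions arising from free probability}\label{probability}

\subsection{Conditional expectations and traces}

\begin{proof}[Proof of Theorem \ref{prob}]
Write $r=r_u$, so that $h_R(X)=I+2R[r(X)X]$. If $R$ is a conditional expectation, we may take $k(X)=R[r(X)]$.

Conversely, suppose that $h_R(X)=I+2k(X)X$. Evaluate both expressions for $h_R$ at $\smat{X&c\\0&0}$, with $c$ square. The upper right blocks give
\[
R[r(X)c]=k(X)c .
\]
Taking $c=I$ shows that $k(X)=R[r(X)]$. Taking $c=bI$ shows that $R(ab)=R(a)b$ for every entry $a$ of $r(X)$, and so for every $a\in A$ by Lemma \ref{density}. Since $R$ is unital and preserves adjoints, it is a conditional expectation. This proves (1).

Let $\varphi=\tau\circ R$. Since $Dr(X)[H]=r(X)Hr(X)$,
\[
\tau_n\bigl(Dk(X)[H]\,H'\bigr)=(\varphi\otimes\Tr)\bigl(r(X)H\,r(X)H'\bigr).
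\]
This is symmetric if $\varphi$ is a trace. If it is symmetric, the choice $H=e_{jl}$, $H'=e_{mi}$ gives
\[
\varphi\bigl(r(X)_{ij}\,r(X)_{lm}\bigr)=\varphi\bigl(r(X)_{lm}\,r(X)_{ij}\bigr).
\]
Here $X$ can be the direct sum of any two points. By Lemma \ref{density}, $\varphi$ is a trace.
\end{proof}

\begin{corollary}\label{extension}
A function on $\Ball(B)$ is represented by a conditional expectation onto $B$ if and only if it extends to an indefinite Herglotz function $I+2k(X)X$ on $\Dich(B)$. Such extensions correspond bijectively to the representing expectations on $A_B$. If $(B,\tau)$ is a tracial von Neumann algebra, the function is tracial if and only if it has such an extension with $k$ closed.
\end{corollary}
\begin{proof}
Apply Theorems \ref{main} and \ref{prob} to $A_B$. It remains to realize an expectation $R$, for which $\varphi=\tau\circ R$ is a trace, in a von Neumann algebra. Let $M$ be the weak closure of $A_B$ in the GNS representation of $\varphi$. Then $(M,\varphi)$ is a tracial von Neumann algebra. The map $B\to M$ preserves the trace, so it is a normal embedding. Since $\varphi(ab)=\tau(R(a)b)$ for $b\in B$, the trace preserving expectation onto $B$ agrees with $R$ on the image of $A_B$.
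\end{proof}

\subsection{Unbounded self-adjoint operators}

\begin{proof}[Proof of Theorem \ref{nevanlinna}]
Suppose that $L=\IM(JZ)\succ0$. Then $JZ$ is invertible, and hence so is $J$. If $x$ is self-adjoint and affiliated with $M$, then $Jx$ is self-adjoint, so $J(Z-x)$ has a bounded inverse. Thus $\rho=(Z-x)\inv$ is a free function of $Z\in\Ell(B)$, and $\IM(J\rho)=-\rho^*L\rho$.

$(1)\Rightarrow(2)$. The Schwarz inequality for $E$ gives \eqref{schwarz}. The formula $DG(Z)[H]=-E[\rho H\rho]$ shows that $G$ is closed, and the limit follows from dominated convergence.

$(2)\Rightarrow(1)$. For $X\in\Dich(B)$, Proposition \ref{dich} with $u=1$ shows that $I-X$ is invertible. Put
\[
Z=i(I+X)(I-X)\inv,\qquad\text{so that}\quad X=I-2i(Z+i)\inv .
\]
By \eqref{kernelidentity}, $\IM(JZ)$ is congruent to $J-X^*JX$, so $Z\in\Ell(B)$. Define free functions on $\Dich(B)$ by
\begin{align}
k(X)&=\tfrac1{2i}\bigl[(Z+i)-(Z+i)G(Z)(Z+i)\bigr],\label{kG}\\
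h(X)&=I+2k(X)X=-i\bigl[Z-(Z+i)G(Z)(Z-i)\bigr].\notag
\end{align}
Then $h(0)=I$. Suppose that $J-X^*JX\succ0$, and write $L=\IM(JZ)$, $W=Z-i$ and $G=G(Z)$. Using $J(Z+i)=W^*J+2iL$ and then \eqref{schwarz},
\begin{align*}
\RE(Jh(X))&=L-W^*\IM(JG)W-2\RE(LGW)\\
&\ge(I-GW)^*L(I-GW)\ge0 .
\end{align*}
If only $J-X^*JX\ge0$, add to $J$ a small positive multiple of a matrix for which the inequality is strict, and pass to the limit. So $h$ is an indefinite Herglotz function.

Since $dX=2i(Z+i)\inv dZ\,(Z+i)\inv$,
\[
\tau_n(k(X)\,dX)=\tau_n\bigl((Z+i)\inv dZ\bigr)-\tau_n(G(Z)\,dZ).
\]
Both terms are closed, so $k$ is closed. By Theorems \ref{main} and \ref{prob} and the proof of Corollary \ref{extension}, there is a unitary $u$ in a tracial von Neumann algebra $M\supset B$ with $k(X)=E[r_u(X)]$.

Solving \eqref{kG} at a scalar $z$ in the upper half plane gives $G(z)=E[f_z(u)]$, where $f_z(1)=0$ and $f_z(\zeta)=(z-t)\inv$ for $\bar\zeta=(t-i)/(t+i)$, $t\in\mathbb R$. Hence $iy\,\tau(G(iy))$ tends to the trace of the projection onto $\ker(1-u)^\perp$. By hypothesis, $\ker(1-u)=0$. So $u^*=(x-i)(x+i)\inv$ for a self-adjoint $x$ affiliated with $M$.

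In the algebra of affiliated operators, $u^*-X=2i(x+i)\inv(x-Z)(Z+i)\inv$. Inverting gives
\begin{equation}\label{rx}
r_u(X)=\tfrac1{2i}\bigl[(Z+i)-(Z+i)(Z-x)\inv(Z+i)\bigr].
\end{equation}
Comparing with \eqref{kG}, we find that $G(Z)=E[(Z-x)\inv]$ on the image of $\Dich(B)$, which is open. For invertible $J$, this image meets the convex open set $\{Z:\IM(JZ)\succ0\}$ at $itJ\inv$, for all but finitely many $t>0$. The identity theorem extends the equality to $\Ell(B)$.

Finally, \eqref{rx} holds for every $x$ as in (1). So $G$ determines $k$, and hence determines the joint distribution of $B$ and the Cayley transform of $x$. This gives the uniqueness.
\end{proof}

\section{Tracial Herglotz functions on the ball}\label{ball}

\subsection{A closed polynomial of small norm}
Let $N\ge5$ be prime and $\omega=e^{2\pi i/N}$. For integers $m\in[N,2N)$ and $n\in[2N,3N)$, put
\[
\ell=8N-m-n\in(3N,5N],\qquad\theta(m,n)=\omega^{(m-n)^3}.
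\]
Define an array $c$ on triples of nonnegative integers by
\[
c(m,n,\ell)=c(n,\ell,m)=c(\ell,m,n)=\theta(m,n),
\]
and $c=0$ elsewhere. Consider the free polynomials
\begin{align*}
g_1(x,y)&=\sum c(i,j,k)\sum_{s+t=i-1}x^s\,y\,x^j\,y\,x^k\,y\,x^t,\\
g_2(x,y)&=\sum c(i,j,k)\,x^i\,y\,x^j\,y\,x^k .
\end{align*}
They are homogeneous of degree $8N+2$. By the cyclic symmetry of $c$,
\begin{equation}\label{gradient}
\Tr(g_1\,dx+g_2\,dy)=d\Bigl(\tfrac13\sum c(i,j,k)\Tr(x^iyx^jyx^ky)\Bigr).
\end{equation}

\begin{lemma}\label{upper}
For all Hilbert space contractions $x,y$, the operators $g_1(x,y)$ and $g_2(x,y)$ have norm $O(N^{5/2}\log N)$, with an absolute implied constant.
\end{lemma}
\begin{proof}
Let $\Lambda_{ij}=c(i,j,8N-i-j)$ for $0\le i,j\le5N$. This matrix is a sum of three pieces, with entries $\omega^{(i-j)^3}$, $\omega^{-(2i+j)^3}$ and $\omega^{(i+2j)^3}$. In each piece $i$ and $j$ range over intervals of at most $2N$ integers. In the last two pieces, $i+j$ is also restricted to an interval of $N$ integers.

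Over one period, and before the restriction on $i+j$, each piece is a circulant up to permutations of rows and columns. Its eigenvalues are the sums $\sum_t\omega^{t^3+st}$, which have modulus at most $2\sqrt N$ by Weil's bound \cite{Weil}. Restricting $i+j$ to an interval multiplies the norm by at most the $L^1$ norm of a Dirichlet kernel. Hence $\|\Lambda\|=O(\sqrt N\log N)$.

We have
\[
g_2=\sum_{i,k}(x^iy)\bigl(\Lambda_{ki}\,x^{8N-i-k}\bigr)(yx^k).
\]
The matrix polynomial $[\Lambda_{ki}z^{8N-i-k}]_{i,k}$ has norm $\|\Lambda\|$ on $\T$. By von Neumann's inequality for matrix polynomials, $\|g_2\|\le(5N+1)\|\Lambda\|$.

Next, $g_1=\sum_{s,t<5N}x^sF_{s+t+1}x^t$, where $F_i=\sum_{j+k=8N-i}\Lambda_{jk}\,yx^jyx^ky$. For $z\in\T$,
\[
\Bigl\|\sum_iF_iz^i\Bigr\|=\Bigl\|\sum_{j,k}\Lambda_{jk}\,y(\bar zx)^jy(\bar zx)^ky\Bigr\|\le(5N+1)\|\Lambda\| .
\]
The norm of the Hankel matrix $[F_{s+t+1}]$ is at most the supremum norm of this symbol. Therefore $\|g_1\|\le5N(5N+1)\|\Lambda\|$.
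\end{proof}

\subsection{An inequality for traces}
The next lemma combines Kac's return time argument with repeated use of the Cauchy--Schwarz inequality, as for Gowers norms. Bri\"et and Palazuelos \cite{BP} used the latter technique to separate two norms on trilinear forms.

\begin{lemma}\label{lower}
Let $u$ be a unitary and $p=1-q$ a projection in a tracial von Neumann algebra, and let $a_j=q(up)^juq$. Then, with $m,n,\ell$ as above,
\[
\Bigl|\sum_{m,n}\overline{\theta(m,n)}\,\tau(a_ma_na_\ell)\Bigr|\le\sqrt2\,N^{-3/4}.
\]
\end{lemma}
\begin{proof}
Let $s_j=(pu)^jq$. Then $us_j=s_{j+1}+a_j$, and the two terms have orthogonal ranges. So $s_j^*s_j=s_{j+1}^*s_{j+1}+a_j^*a_j$. Since $q=1-(pu)(pu)^*$, the sum $\sum_js_js_j^*$ telescopes and is at most $1$. The numbers $\tau(s_j^*s_j)$ are thus nonincreasing with sum at most $1$, whence $\tau(s_N^*s_N)\le1/N$. It follows, using $u^*$ in place of $u$ for the second sum, that
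\begin{equation}\label{kac}
\sum_{j=N}^{5N}a_j^*a_j\quad\text{and}\quad\sum_{j=N}^{5N}a_ja_j^*\quad\text{are contractions of trace at most }\tfrac1N .
\end{equation}

Let $S$ be the sum to be estimated, and let $y_\ell=\sum_{m+n=8N-\ell}\overline{\theta(m,n)}\,a_ma_n$. By \eqref{kac} and Cauchy--Schwarz, $|S|^2\le N\inv\sum_\ell\|y_\ell\|_2^2$. Expanding,
\[
\sum_\ell\|y_\ell\|_2^2=\sum_{|d|<N}\sum_{m,n}\overline{\theta(m,n)}\,\theta(m-d,n+d)\,\tau\bigl((a_{m-d}^*a_m)(a_na_{n+d}^*)\bigr),
\]
where $m,m-d\in[N,2N)$ and $n,n+d\in[2N,3N)$. The term $d=0$ is at most $1/N$, by \eqref{kac}.

For $d\ne0$ the phase is $\omega^{(t-2d)^3-t^3}$ with $t=m-n$. The exponent is quadratic in $t$, with leading coefficient $-6d\not\equiv0\pmod N$. The matrix of phases is therefore a submatrix of a circulant whose eigenvalues are quadratic Gauss sums, and its norm is at most $\sqrt N$. By Cauchy--Schwarz in $d$, the terms with $d\neq0$ contribute at most
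\[
\sqrt N\Bigl(\sum_{m,m'}\|a_{m'}^*a_m\|_2^2\Bigr)^{1/2}\Bigl(\sum_{n,n'}\|a_na_{n'}^*\|_2^2\Bigr)^{1/2}.
\]
The two sums equal $\tau((\sum_ma_ma_m^*)^2)$ and $\tau((\sum_na_n^*a_n)^2)$, and each is at most $1/N$ by \eqref{kac}. Hence $|S|^2\le(1+\sqrt N)/N^2\le2N^{-3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nogo}]
Choose a projection $p\in B$ with $p\neq0,1$, and let $q=1-p$. For $X\in M_n(B)$ define scalar matrices $x=\tau(pX)/\tau(p)$ and $y=\tau(qX)/\tau(q)$, entrywise. Both have norm at most $\|X\|$. Put
\[
\gamma_1=\frac{\kappa\,g_1}{\tau(p)},\qquad\gamma_2=\frac{\kappa\,g_2}{\tau(q)},\qquad\kappa=\frac{\kappa_0}{N^{5/2}\log N}.
\]
By Lemma \ref{upper}, we can choose $\kappa_0>0$, independent of $N$, so that $\gamma_1$ and $\gamma_2$ have norm at most $\varepsilon$ on pairs of contractions. Define
\[
g(X)=\gamma_1(x,y)\otimes p+\gamma_2(x,y)\otimes q,\qquad h(X)=I+g(X)X .
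\]
Then $\|h(X)-I\|\le\varepsilon$ on the ball, and $k=g/2$ is closed by \eqref{gradient}. The polynomial $g(X)X$ is homogeneous of degree $L=8N+3$.

\smallskip
\noindent\textbf{The function $h$ is not tracial.}
Suppose that $h$ is tracial, with unitary $u$ and expectation $E$. Let $b_1,\dots,b_L\in\{p,q\}$. Evaluate $h$ at a small multiple of the nilpotent matrix with superdiagonal $b_1,\dots,b_L$. The corner entry shows that, when $b_L=q$, the number $2\tau(ub_1\cdots ub_L)$ is $\kappa$ times the coefficient in $g_2$ of the word $b_1\cdots b_{L-1}$, where $p$ is read as $x$ and $q$ as $y$. The word $x^myx^nyx^\ell$ gives
\[
2\tau(a_ma_na_\ell)=\kappa\,\theta(m,n).
\]
Lemma \ref{lower} now yields $\kappa N^2/2\le\sqrt2N^{-3/4}$, that is, $\kappa_0N^{1/4}\le2\sqrt2\log N$. This is false for large $N$.

\smallskip
\noindent\textbf{The function $h$ comes from a conditional expectation.}
We use the realization theorem of \cite{BGM}. A free polynomial $\gamma$ with $\gamma(0)=0$, of norm at most $1$ on all pairs of contractions, can be written as
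\[
\gamma(x,y)=\beta Z(I-\delta Z)\inv\beta',\qquad Z=x\otimes P+y\otimes(1-P),
\]
where $P$ is a projection on a Hilbert space $\KK$ and $\smat{0&\beta\\\beta'&\delta}$ is a contraction on $\C\oplus\KK$.

In our case $Z$ is a unital completely positive function of $X$. By Stinespring's theorem, we may enlarge $\KK$ and replace $Z$ by $\pi(X)$ for a representation $\pi$ of $B$. Taking a direct sum, we may use the same $(\KK,\pi)$ for $\gamma_1$ and $\gamma_2$. Call the two contractions $T_1$ and $T_2$.

Let $e$ be the projection of $\C\oplus\KK$ onto $\C$. Embed $B$ in $M_0=B(\C\oplus\KK)\otimes_{\min}B$ by $b\mapsto e\otimes b+\pi(b)\otimes1$. Compression by $e\otimes1$ is a conditional expectation $E_0$ onto $B$. For the contraction $T=T_1\otimes p+T_2\otimes q$, the Schur complement formula gives
\[
E_0\bigl[(I-TX)\inv\bigr]=(I-g(X)X)\inv .
\]

Let $u_1\in M_1=M_0\otimes_{\min}B(\ell^2(\mathbb Z))$ be the Sch\"affer unitary dilation of $T$. Let $B$ act diagonally, and let $E_1$ be $E_0$ applied to the central entry. The unitary $u_1$ is block triangular with middle block $T$, so $E_1[(u_1X)^j]=E_0[(TX)^j]$. This vanishes unless $L$ divides $j$, and it equals $g(X)X$ for $j=L$. Finally, in $C(\T,M_1)$ put
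\[
u(\zeta)=\zeta u_1,\qquad E(f)=\int_\T E_1(f(\zeta))\,(1+\RE\zeta^L)\,\frac{|d\zeta|}{2\pi}.
\]
Then $E$ is a conditional expectation onto $B$. For $j\ge1$, the moment $E[(uX)^j]$ equals $g(X)X/2$ if $j=L$ and vanishes otherwise. So $E$ represents $h$.
\end{proof}

\subsection{Undecidability}
We use the following form of Lin's theorem. It is obtained by writing the winning probability of a synchronous game in terms of a trace, as in \cite{PSSTW}, and encoding each $m$-outcome measurement by a unitary of order $m$.

\begin{theorem}[Lin \cite{Lin}]\label{lin}
From a Turing machine one can compute integers $n,m$ and a free polynomial $f$ in $n$ variables, with algebraic coefficients, such that the following hold. If the machine does not halt, then $\tau(f(w_1,\dots,w_n))=1$ for some unitaries with $w_i^m=1$ in a tracial von Neumann algebra. If it halts, then $\RE\tau(f(w_1,\dots,w_n))\le1/2$ for all such unitaries.
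\end{theorem}

\begin{proof}[Proof of Theorem \ref{undecidable}]
We first pass from unitaries to contractions. Let $T$ be a contraction in a tracial von Neumann algebra, and let $\delta=1-\RE\tau(T^m)$. Write $T=W|T|$ with $W$ unitary. Then $\|T^m-1\|_2^2\le2\delta$. Since $\|T\|_2\ge|\tau(T^m)|$, we also have $\|W-T\|_2^2\le1-\|T\|_2^2\le2\delta$. Rounding the spectrum of $W$ to the nearest $m$th roots of unity moves $W$ by at most $\|W^m-1\|_2$. So $T$ is within $(m+2)\sqrt{2\delta}$ in the $2$-norm of a unitary whose $m$th power is $1$.

On contractions, $\tau(f(\cdot))$ is Lipschitz in the $2$-norm, with a computable constant. We can therefore compute $K$ such that, if the machine halts,
\[
\tilde f=f-K\sum_i(1-T_i^m)\quad\text{satisfies}\quad\RE\tau(\tilde f(T))\le\tfrac34
\]
for all tuples of contractions in tracial von Neumann algebras. If the machine does not halt, the value $1$ is still attained at unitaries.

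Let $B=M_n(\C)$. A tracial von Neumann algebra containing $B$ has the form $M_n(M')$, with $M'$ tracial. The function represented by $u=[u_{ij}]$ is equivalent, by an explicit rational change of coordinates, to the array of traces of the nonempty words in the $n^2$ entries $u_{ij}$. We apply $\tilde f$ to the diagonal entries, so that $\tau(\tilde f)$ is an affine function of this array.

Let $\mathcal C_d$ be the space of cyclically invariant arrays supported on words of length at most $d$. Let $\mathcal T_d\subset\mathcal C_d$ be the convex set of those arrays which come from a unitary. Multiplying $u$ by an independent scalar, distributed according to the Fej\'er kernel, multiplies the traces of words of length $j$ by $(1-j/(d+1))_+$. Thus $0\in\mathcal T_d$, and every tracial array is a pointwise limit of arrays in $\bigcup_d\mathcal T_d$.

We claim that $\mathcal T_d$ spans $\mathcal C_d$ over $\mathbb R$. A real functional vanishing on $\mathcal T_d$ is the real part of evaluation at a polynomial $\sum_{j=1}^df_j$, with $f_j$ homogeneous of degree $j$. Rotating $u$ by scalars and taking Fej\'er means shows that $\tau(f_j(u))=0$ for every unitary $u$. The unitary groups are Zariski dense, so $f_j$ has trace zero on all tuples of matrices. Hence $f_j$ is a sum of commutators \cite[Theorem 2.1]{KS}, and the functional vanishes on $\mathcal C_d$. This proves the claim. So $\mathcal T_d$ has interior in $\mathcal C_d$, and its points with coordinates in $\mathbb Q(i)$ are dense in it.

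Consequently, the machine fails to halt if and only if some tracial polynomial with coefficients in $\mathbb Q(i)$ gives $\RE\tau(\tilde f)>3/4$. If traciality were decidable, we could search for such a polynomial while running the machine, and so decide the halting problem.
\end{proof}

\end{document}
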